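\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Br}{\mathfrak B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sections of the groupoid of b.u.t. forms]
{Polynomial sections of the groupoid of block-upper-triangular bilinear forms and the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every polynomial section of Bondal's groupoid of triangular bilinear forms is given by a unique braid and a change of signs. Equivalently, the Bondal--Polishchuk transitivity property holds for the generic form of every rank. We prove the corresponding statement for block-upper-triangular forms with blocks of arbitrary sizes, for sections that permute the diagonal blocks. For the semiclassical twisted $q$-Yangian we obtain the extended affine braid group in the same way. We also find all such sections acting inside a single block. The proof uses a valuation for which the orthogonal group of the generic form acts on a tree, whatever the number and the sizes of the blocks.
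\end{abstract}

\maketitle

\section{Introduction}

This paper is about the polynomial changes of basis that keep a generic triangular bilinear form triangular. We fix $n\ge2$ and positive integers $m_1,\dots,m_n$ with sum $N$.

\begin{df}\label{def-block}
Let $\A$ be the generic block-upper-triangular (b.u.t.) matrix with blocks $\A_{I,J}$ of size $m_I\times m_J$ and with $\det\A_{I,I}=1$. The entries of its diagonal blocks generate the ring $R_0=\C[SL_{m_1}\times\dots\times SL_{m_n}]$. We let $R$ be the polynomial ring over $R_0$ in the entries of the blocks $\A_{I,J}$, $I<J$. An \emph{admissible section} is a matrix $B\in GL_N(R)$ such that $B\A B^T$ is b.u.t.\ with diagonal blocks $\A_{\pi(1),\pi(1)},\dots,\A_{\pi(n),\pi(n)}$ for some permutation $\pi$.
\end{df}

If all $m_I=1$, then $\A$ is the generic Stokes matrix of a semisimple Frobenius manifold \cite{Du}, or the generic Gram matrix of an exceptional collection. The pairs $(A,B)$ with $A$ and $BAB^T$ unipotent upper-triangular form the symplectic groupoid of Bondal \cite{Bo}, and the admissible sections are all the regular sections of its source map. Chekhov and Mazzocco \cite{CM} extended the groupoid to b.u.t.\ forms. For blocks of equal size they found in it the braid generators $\beta_I$, $I=1,\dots,n-1$. The matrix of $\beta_I$ differs from the identity only in the block rows and columns $I,I+1$, where it is
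\begin{equation}\label{BI}
\begin{pmatrix}\A_{I,I+1}^T\A_{I,I}^{-T}&-1\\ \A_{I,I}\A_{I,I}^{-T}&0\end{pmatrix}.
\end{equation}

The affine version of the construction concerns the series
\[
\G(\lambda)=\A+\sum_{p\ge1}G^{(p)}\lambda^{-p}
\]
with generic $N\times N$ matrices $G^{(p)}$. Its coefficients generate the semiclassical twisted $q$-Yangian of $\mathfrak o_n$ for blocks of size one, and the analogous algebra for $\mathfrak{sp}_{2n}$ for blocks of size two \cite{CM,MR}. In this case we adjoin the entries of the $G^{(p)}$ to $R$. We call $B(\lambda)\in GL_N(R[\lambda^{\pm1}])$ admissible if $B(\lambda)\G(\lambda)B(\lambda^{-1})^T$ contains no positive powers of $\lambda$ and its constant term is as in Notation~\ref{def-block}. There is then one more braid generator, called $\beta_{n,1}$ in \cite{CM}, and there is a cyclic shift $\rho$ of the blocks.

In \cite{Bo,CM} the braids are exhibited as particular sections. The fibres of the groupoid have positive dimension, so one may ask what distinguishes these sections and whether there are others. Theorem~\ref{main} gives the answer:

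\smallskip
\noindent\emph{Up to a block-diagonal factor, every admissible section comes from a unique element of the braid group. In the affine case the same holds for the extended affine braid group.}
\smallskip

\noindent
Proposition~\ref{framing} determines the block-diagonal factors. Their blocks are signs for $m_I=1$, and are $\pm(\A_{I,I}\A_{I,I}^{-T})^j$, $j\in\Z$, for $m_I\ge3$. For $m_I=2$, and only then, there is an additional square root. We assume no bound on the degree of $B$. Nor do we assume that the map $\A\mapsto B\A B^T$ is invertible or Poisson.

The rows of a section form a semiorthogonal basis. So for $m_I=1$ the theorem settles, for the generic form, the transitivity problem for mutations that goes back to Bondal and Polishchuk \cite{BP}. For individual integral forms the answer varies. Transitivity holds, up to signs and isometries, for $K_0(\mathbb P^2)$ and $K_0(\mathbb P^3)$ \cite{Ru,No}, while Eliseev \cite{El} shows that it fails for $K_0(\mathbb P^4)$ and $K_0(\mathbb P^6)$. For exceptional collections in general triangulated categories it fails too \cite{CHS}. Transitivity on factorisations of a Coxeter element \emph{inside} a free group or a Coxeter group is due to Artin \cite{Ar} and to Igusa and Schiffler \cite{IS}. These results do not apply here, because the generic form has polynomial isometries outside its reflection group (Remark~\ref{exotic}). The closest results on polynomial symmetries are the theorem of Horowitz \cite{Ho} on automorphisms of the Markov polynomial, its analogues in the work of Cotti and Varchenko \cite{CV}, and the theorem of March\'e and Simon \cite{MS} on $SL_2$ character varieties of surfaces.

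The theorem has two limits. If some $m_I\ge2$, it does not cover sections that change the congruence classes of the diagonal blocks. It also says nothing about Poisson automorphisms that do not come from the groupoid, so it answers only part of the question on automorphisms raised in \cite[Section~3]{CM}.

The paper is organised as follows. In Section~\ref{s:mut} we rewrite sections as factorisations of a Coxeter element. In Section~\ref{s:deg} we send the off-diagonal blocks to infinity along matrices of rank one. The symmetrised form then behaves like a Lorentzian form, for any block sizes and also in the affine case. This produces a tree (Section~\ref{s:tree}). In Section~\ref{s:proof} we map a disc with holes to the tree and read off the braid. The passage from a valuation to a tree, and from a tree to a dual system of curves, follows Culler and Shalen \cite{CS}. Section~\ref{s:inner} treats a single block.

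\section{Sections of the groupoid and braid-group transformations}\label{s:mut}

\subsection{Semiorthogonal decompositions}

We treat the finite and the affine cases together. In the finite case put $M=R^N$, $\la x,y\ra=x^T\A y$ and $\tau=1$. Let $e_i$ be the standard basis, and let $V_1,\dots,V_n$ be the submodules spanned by its blocks.

In the affine case put $M=R[\lambda^{\pm1}]^N$, regarded as an $R$-module, and let $\la x,y\ra$ be the constant term of $x(\lambda)^T\G(\lambda)y(\lambda^{-1})$. Let $\tau$ be multiplication by $\lambda^{-1}$. It is an isometry, and we set $e_{i+N}=\tau e_i$ and $V_{I+n}=\tau V_I$. The Gram matrix of the $e_i$, $i\in\Z$, is the generic b.u.t.\ matrix with $\A_{I+n,J+n}=\A_{I,J}$. Every periodicity condition below is void in the finite case.

\begin{df}
A \emph{decomposition} is a family $W=(W_I)$ of submodules, indexed like the $V_I$, such that
\[
M=\bigoplus_IW_I,\qquad \la W_J,W_I\ra=0\ \text{ for }J>I,\qquad W_{I+n}=\tau W_I,
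\]
and such that there exist a permutation $\pi$ and isometries $f_I\colon V_{\pi(I)}\to W_I$ of the form $\la\,,\ra$, $I=1,\dots,n$. A choice of $\pi$ and the $f_I$ is a \emph{marking}. We call the $\C$-linear combinations of the vectors $f_I(e_i)$ the \emph{constant vectors} of $W_I$.
\end{df}

Admissible sections are the same as marked decompositions: the rows of $B$ are the vectors $f_I(e_i)$. The identity matrix gives the \emph{standard} decomposition $V=(V_I)$. We write
\[
q(x)=\la x,x\ra,\qquad (x,y)=\la x,y\ra+\la y,x\ra,\qquad K_I=\A_{I,I}^{-1}\A_{I,I}^T .
\]
The symbol $\perp$ always refers to $(\,,)$.

\subsection{Mutations}

Let $U$ be a free submodule of finite rank on which $\la\,,\ra$ is unimodular. Define $s_Ux$ by the conditions
\begin{equation}\label{sU}
s_Ux-x\in U,\qquad \la y,s_Ux\ra=-\la x,y\ra\quad\text{for all }y\in U .
\end{equation}
Equivalently, $s_Ux=x-w$, where $w\in U$ satisfies $\la y,w\ra=(y,x)$ for all $y\in U$. Then $q(w)=(w,x)$, so $s_U$ preserves $q$. It fixes $U^\perp$, and its inverse is obtained by transposing the form. For a marked decomposition we have $s_{W_I}f_I=-f_IK_{\pi(I)}$. The definition and the next lemma also apply after extension of scalars to a field.

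\begin{lm}\label{lm:s}
Let $U,U'$ be as above, with $\la U',U\ra=0$. Then $s_{U\oplus U'}=s_Us_{U'}$. Moreover $s_U$ maps $U'$ isometrically for $\la\,,\ra$ onto a submodule $U''$ with
\[
U''\oplus U=U\oplus U',\qquad \la U,U''\ra=0,\qquad s_{U''}=s_Us_{U'}s_U^{-1}.
\]
\end{lm}

\begin{proof}
Put $x'=s_{U'}x$ and $x''=s_Ux'$. For $y\in U'$ we have $\la y,x''\ra=\la y,x'\ra=-\la x,y\ra$. For $y\in U$ we have $\la y,x''\ra=-\la x',y\ra=-\la x,y\ra$. This proves the first claim.

By \eqref{sU}, $U''\oplus U=U\oplus U'$ and $\la U,U''\ra=0$. Hence $\la s_Ux,s_Uy\ra=\la x,s_Uy\ra=\la x,y\ra$ for $x,y\in U'$. The last formula follows, because $s_{U'}$ is defined in terms of $(\,,)$ and the restriction of $\la\,,\ra$ to $U'$.
\end{proof}

Write $s_I=s_{W_I}$. The matrix \eqref{BI} replaces $(f_I,f_{I+1})$ by $(-s_If_{I+1},-s_If_I)$, and this makes sense for blocks of any sizes. On decompositions it acts by
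\begin{equation}\label{hurwitz}
\beta_I\colon\ (W_I,W_{I+1})\mapsto(s_IW_{I+1},W_I),\qquad (s_I,s_{I+1})\mapsto(s_Is_{I+1}s_I^{-1},s_I),
\end{equation}
periodically in $I$. The inverse is $(W_I,W_{I+1})\mapsto(W_{I+1},s_{I+1}^{-1}W_I)$. Over the fraction field, $W_I$ is the image of $1-s_I$, so the tuple $(s_1,\dots,s_n)$ determines $W$. Thus in the finite case the braid group $\Br=B_n$ acts on decompositions through the Hurwitz action on tuples.

\subsection{The twisted Yangian case}

In the affine case we append to the tuple the element
\[
s_*=(\tau s_1\cdots s_n)^{-1},\qquad\text{so that}\quad s_1\cdots s_ns_*=\tau^{-1}.
\]
Let $\sigma_1,\dots,\sigma_n$ be the generators of $B_{n+1}$, acting as in \eqref{hurwitz}. Let $\Br\subset B_{n+1}$ consist of the braids whose last strand ends in the last position. This is the extended affine braid group, and it is generated by $\sigma_1,\dots,\sigma_{n-1},\sigma_n^2$; see \cite{Cho,KP}.

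For $I<n$ the generator $\sigma_I$ acts as $\beta_I$. The element $\rho=\sigma_n^{-2}\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$ replaces $(s_1,\dots,s_n)$ by $(s_2,\dots,s_n,\tau s_1\tau^{-1})$, so it acts as the shift $(W_I)\mapsto(W_{I+1})$. Hence $\Br$ acts on decompositions in this case too. The generator $\beta_{n,1}$ of \cite{CM} is the mutation \eqref{hurwitz} with $I=n$, which is conjugate to $\beta_{n-1}$ under $\rho$.

\begin{theorem}\label{main}
In both the finite and the affine case, $\Br$ acts freely and transitively on decompositions. Consequently every admissible section is obtained from the identity by a sequence of the transformations $\beta_I^{\pm1}$ (and $\rho^{\pm1}$ in the affine case), followed by a change of marking $f_I\mapsto f_Ih_I$, where $h_I$ is an isometry of $V_{\pi(I)}$. The element of $\Br$ defined by this sequence is unique.
\end{theorem}

For $m_I=1$ we have $h_I=\pm1$. Braids and sign changes preserve the Poisson bracket on Stokes matrices \cite{Bo}, so we obtain:

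\begin{cor}
Let $A$ be the generic unipotent upper-triangular matrix. Let $B$ be a matrix of complex polynomials in its entries such that $BAB^T$ is unipotent upper-triangular. Then $B$ is the matrix of a unique braid, up to the signs of its rows. In particular $B$ has integer coefficients and $A\mapsto BAB^T$ is a Poisson automorphism.
\end{cor}

The proof of the theorem occupies Sections~\ref{s:deg}--\ref{s:proof}. It starts from the following invariant.

\begin{lm}\label{lm:cox}
Put $\gamma(W)=s_{W_1}\cdots s_{W_n}\tau$. In the finite case $\gamma(W)=\gamma(V)$. In the affine case $\gamma(W)$ and $\gamma(V)$ are conjugate by an isometry of $q$ defined over the fraction field of $R$.
\end{lm}

\begin{proof}
In the finite case both elements equal $s_M$ by Lemma~\ref{lm:s}.

In the affine case we work over the fraction field and write $V_{\le0}=\bigoplus_{I\le0}V_I$, and so on. Replacing $W$ by $\tau^lW$ conjugates $\gamma(W)$ by $\tau^l$, so we may assume that $V_{\le0}\subset W_{\le0}$. Then $W_{\le0}=V_{\le0}\oplus U$, where $U=W_{\le0}\cap V_{>0}$ is finite-dimensional.

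Looking at the lowest nonzero component of $x$, we see that $\la x,V_{\le0}\ra=0$ if and only if $x\in V_{>0}$. The same holds for $W$. Hence $W_{>0}\subset V_{>0}$. Also, if $x\in U$ and $\la x,U\ra=0$, then $x\in W_{>0}$ and so $x=0$. Thus $s_U$ is defined.

The space $W_{\le n}\cap V_{>0}$ has the two semiorthogonal decompositions $(U,W_1,\dots,W_n)$ and $(V_1,\dots,V_n,\tau U)$. By Lemma~\ref{lm:s},
\[
s_Us_{W_1}\cdots s_{W_n}=s_{V_1}\cdots s_{V_n}\,\tau s_U\tau^{-1},
\]
that is, $s_U\gamma(W)=\gamma(V)s_U$.
\end{proof}

\section{A degree function}\label{s:deg}

\subsection{Definition}

Call the first index of each block \emph{leading}. Take independent variables $y_{i,j}$ for $i<j$, and $y_{i,i}$ for non-leading $i$, subject only to $y_{i+N,j+N}=y_{i,j}$. Let $g=\mathrm{diag}(g_I)$ with $g_I\in SL_{m_I}$ generic and $g_{I+n}=g_I$. Put
\[
k=\C(g)(y_{i,j}),\qquad F=k(t),\qquad \deg=\deg_t,\qquad\deg0=-\infty .
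\]
Let $Y$ be the upper-triangular matrix with the following entries. For $i<j$, the entry is $t\,y_{i,j}$ if $i$ and $j$ are both leading, and $y_{i,j}$ otherwise. The non-leading diagonal entries are the $y_{i,i}$. The leading ones are chosen so that each diagonal block has determinant one.

We map $R$ to $k[t]$ by
\begin{equation}\label{subst}
\A\mapsto g^TYg .
\end{equation}
The image of $R_0$ lies in $k$. Given vectors $u_I\in\C^{m_I}$ with $u_{I+n}=u_I$, and given $I<J$, let $\partial^u_{I,J}$ be the derivation of $R$ along the translation $\A_{I,J}\mapsto\A_{I,J}+c\,u_Iu_J^T$. In the affine case all the equal blocks $\A_{I+ln,J+ln}$ move together.

\begin{lm}\label{lm:deg}
The map \eqref{subst} is injective. If $f\in R$ has $\deg f\le0$, then $\partial^u_{I,J}f=0$ for all $u$ and all $I<J$.
\end{lm}

\begin{proof}
Let $u_I^T$ be the first row of $g_I$. The map
\[
(g_I,Y_{I,I})\mapsto\bigl(g_I^TY_{I,I}g_I,[u_I]\bigr)\in SL_{m_I}\times\mathbb P^{m_I-1}
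\]
has surjective differential at $(1,1)$. Indeed, symmetric variations of $g_I$ and strictly upper-triangular variations of $Y_{I,I}$ give all tangent vectors to $SL_{m_I}$. Skew variations of $g_I$ fix the first component and move $[u_I]$ arbitrarily. The off-diagonal blocks of $Y$ are generic, so $(g,Y)\mapsto(g^TYg,[u_1],\dots,[u_n])$ is dominant. This gives injectivity.

In the image of $f$, the variable $t$ and the $y_{i,j}$ with $i,j$ leading occur only through the products $ty_{i,j}$. So if $\deg f\le0$, the image does not depend on these $y_{i,j}$. Its derivative with respect to $y_{i,j}$ is $t\,(\partial^u_{I,J}f)(g^TYg)$. By dominance and homogeneity in $u$, we get $\partial^u_{I,J}f=0$ identically.
\end{proof}

\begin{lm}\label{lm:nonconst}
For every marked decomposition there are constant vectors $x\in W_1$ and $y\in W_2$ with $\deg(x,y)\ge1$.
\end{lm}

\begin{proof}
We use the affine notation; in the finite case omit $\lambda$. Let $x^\circ$ be the value of $x\in M$ at the point $\G=1$, and let a bar denote $\lambda\mapsto\lambda^{-1}$. The skew form $\omega(x,y)=\la x,y\ra-\la y,x\ra$ vanishes at this point. So the differential of $\omega(x,y)$ there, in the direction $\delta\G$, is the constant term of $\sum_{i,j}\delta\G_{i,j}\Omega_{i,j}$, where
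\[
\Omega=x^\circ\,\overline{y^\circ}^{\,T}-y^\circ\,\overline{x^\circ}^{\,T}.
\]
Since $\overline\Omega^{\,T}=-\Omega$, the differential determines $\Omega$. If $x^\circ,y^\circ$ are independent over $\C(\lambda)$, they span the column space of $\Omega$. Note that the vectors $f_I(e_i)^\circ$, $1\le I\le n$, form a basis of $\C(\lambda)^N$.

Suppose that $W_I$ has rank at least two. For $i\ne j$ in the block $\pi(I)$ we have $\omega(f_Ie_i,f_Ie_j)=\omega(e_i,e_j)$. So $f_I(e_i)^\circ,f_I(e_j)^\circ$ have the same span as $e_i,e_j$. Hence $W_I^\circ$ spans the block $\pi(I)$ of $\C(\lambda)^N$. At $\G=1$ the form is symmetric, so the $W_I^\circ$ are mutually orthogonal. It follows that those of rank one are supported on the blocks of size one.

Now take vectors $x=f_1(e_a)$ and $y=f_2(e_b)$. Then $\Omega\ne0$. By the last paragraph, $\Omega_{i,j}\ne0$ only if $i,j$ lie in different blocks, or $i=j$ forms a block of size one. Therefore $(x,y)=\omega(x,y)$ has a nonzero derivative with respect to a coefficient of $\G_{i,j}$ for such a pair $i,j$. This derivative is one of the $\partial^u_{I,J}$, and Lemma~\ref{lm:deg} applies.
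\end{proof}

\subsection{Anisotropy}

Put $M_F=M\otimes_RF$ and $\varepsilon_i=g^{-1}e_i$, so that $\la\varepsilon_i,\varepsilon_j\ra=Y_{i,j}$. The degree of a vector is the largest degree of its coordinates. It is the same in the bases $e_i$ and $\varepsilon_i$.

Let $V_I(k)$ be the $k$-span of the $\varepsilon_i$ in the block $I$, and let $E$ be the $k$-span of all non-leading $\varepsilon_i$. On these spaces $q$ takes values in $k$. We use the Amer--Brumer theorem \cite{Br}: if $q_1,q_2$ are quadratic forms over a field $k'$ and $q_1+yq_2$ has a nontrivial zero over $k'(y)$, then $q_1$ and $q_2$ have a nontrivial common zero over $k'$.

\begin{lm}\label{lm:aniso}
\begin{enumerate}
\item The form $q$ is anisotropic on $V_I(k)$.
\item Let $p_I\in V_I(k)$ be the vector orthogonal to $E\cap V_I(k)$ whose leading $\varepsilon$-coordinate is $1$. Then the form $q(p_I)\eta^2+q(e)$ on $k\oplus E$ is anisotropic.
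\item The form $X=\sum y_{i,j}\xi_i\xi_j$, summed over leading $i<j$, does not vanish identically on any two-dimensional subspace over $k$.
\end{enumerate}
\end{lm}

\begin{proof}
It suffices to consider vectors $\sum\xi_i\varepsilon_i$ supported on a finite set $S$. Suppose that $i=\min S<j=\max S$. Even in the affine case, the variable $y_{i,j}$ is attached to no other pair of indices in $S$. So the form in (1) is $q_1+y_{i,j}\xi_i\xi_j$ with $q_1$ independent of $y_{i,j}$. If it is isotropic, the Amer--Brumer theorem gives a zero with $\xi_i=0$ or $\xi_j=0$, and we can shrink $S$. For $|S|=1$ there is no zero. This proves (1), and it shows that $p_I$ exists and $q(p_I)\ne0$.

In (2), $q(p_I)$ involves only the variables of $Y_{I,I}$. So we can shrink $S$ in the same way until one of two cases occurs. Either $S$ lies in a block $I+ln$, and then the form is isometric to a subform of $q|_{V_I(k)}$. Or $S=\{i\}$ lies in another block, and then the form is $q(p_I)\eta^2+y_{i,i}\xi_i^2$ with $q(p_I)$ independent of $y_{i,i}$. Both forms are anisotropic.

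Claim (3) is clear for $|S|\le2$. Otherwise choose $h\in S$ with $i<h<j$. The vector $\varepsilon_h$ is $X$-isotropic. If there is an isotropic plane, then there is one through $\varepsilon_h$, because every plane meets the $X$-orthogonal of $\varepsilon_h$. So $X$ is isotropic on the quotient of this orthogonal by $\varepsilon_h$. The quotient is defined without using $y_{i,j}$. The Amer--Brumer theorem now gives an isotropic plane with $\xi_i=0$ or with $\xi_j=0$, and we conclude by induction.
\end{proof}

Call a subspace of $M_F$ \emph{definite} if
\begin{equation}\label{CS}
2\deg(v,v')\le\deg q(v)+\deg q(v')
\end{equation}
for all $v,v'$ in it. On such a subspace $\deg q(v+v')\le\max(\deg q(v),\deg q(v'))$.

\begin{prop}\label{definite}
\begin{enumerate}
\item Each $p_I^\perp$ is definite.
\item If $\deg q(w)\le0$, $\deg(w,p_1)\le1$ and $\deg(w,p_2)\le1$, then $\deg w\le0$.
\end{enumerate}
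\end{prop}

\begin{proof}
We write the proof of (1) for $I=1$; any two distinct blocks can take the place of $1$ and $2$. We have $(p_J,p_L)=tX_{J,L}+O(1)$, where $X_{J,L}$ is the matrix of the polar form of $X$ and $X_{J,J}=0$. All pairings of vectors of $E$ with each other or with the $p_J$ lie in $k$.

Put $b=(p_1,p_2)$, so that $\deg b=1$. The plane $H=Fp_1+Fp_2$ is nondegenerate, and the inverse of its Gram matrix has entries of degree at most $-1$. Let a tilde denote projection to $H^\perp$. For $J,L\ne1,2$ and $e,e'\in E$, the vectors $\tilde p_J$ and $\tilde e$ have degree at most $0$, and
\begin{gather*}
(\tilde p_J,\tilde p_L)=t\Bigl(X_{J,L}-\frac{X_{1,J}X_{2,L}+X_{2,J}X_{1,L}}{X_{1,2}}\Bigr)+O(1),\\
(\tilde p_J,\tilde e)=O(1),\qquad(\tilde e,\tilde e')=(e,e')+O(t^{-1}).
\end{gather*}
The matrix in brackets describes the restriction of $X$ to the orthogonal of the first two basis vectors. This restriction is anisotropic by Lemma~\ref{lm:aniso}(3). The line $H\cap p_1^\perp$ is spanned by
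\[
p^*=\sqrt{-1}\,\bigl(p_1-2q(p_1)b^{-1}p_2\bigr),\qquad q(p^*)=q(p_1)+O(t^{-1}).
\]

So $p_1^\perp$ has the basis $p^*$, $\tilde\varepsilon_i$ ($i$ non-leading), $\tilde p_J$ ($J\ne1,2$). Give weight $\frac12$ to the $\tilde p_J$ and weight $0$ to the other vectors. For $v\in p_1^\perp$, let $\nu(v)$ be the maximum, over this basis, of the degree of the coordinate plus the weight. The displayed formulas give $\deg(v,v')\le\nu(v)+\nu(v')$.

Let $v\ne0$. If $\nu(v)$ is an integer, the coefficient of $t^{2\nu(v)}$ in $q(v)$ is the value at a nonzero vector of the form in Lemma~\ref{lm:aniso}(2). Otherwise it is the value at a nonzero vector of the restriction of $X$ just described. Hence $\deg q(v)=2\nu(v)$, which proves (1).

In (2), the projection of $w$ to $H$ has coordinates of degree at most $0$, so its value of $q$ has degree at most $1$. Hence $\deg q(\tilde w)\le1$ and $\nu(\tilde w)\le\frac12$. Degrees are integers, so all coordinates of $\tilde w$ have degree at most $0$.
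\end{proof}

\section{The tree of the generic form}\label{s:tree}

\subsection{Construction}

We imitate the hyperboloid model of hyperbolic space. Let $\PP$ be the set of $p\in M_F$ such that $\deg q(p)=0$ and $p^\perp$ is definite. For $p,p'\in\PP$ and $v\in M_F$ put
\[
\|v\|_p=\max\bigl(\deg(v,p),\tfrac12\deg q(v)\bigr),\qquad d(p,p')=\|p'\|_p=\max\bigl(\deg(p,p'),0\bigr).
\]
If $v=\alpha p+v_0$ with $v_0\perp p$, then $\|v\|_p=\max(\deg\alpha,\frac12\deg q(v_0))$. So \eqref{CS} gives
\begin{equation}\label{CS2}
\deg(v,v')\le\|v\|_p+\|v'\|_p .
\end{equation}
In particular $d$ is an integer-valued pseudometric.

\begin{lm}
The pseudometric $d$ is $0$-hyperbolic.
\end{lm}

\begin{proof}
Fix $p,v_1,v_2,v_3\in\PP$. Put $r_a=d(p,v_a)$ and $D_{ab}=d(v_a,v_b)-r_a-r_b\le0$. We must show that $D_{13}\le\max(D_{12},D_{23})$. If some $r_a=0$, the right-hand side is zero.

Otherwise put $\hat v_a=v_a/(p,v_a)$. Expanding $q(\hat v_a-\hat v_b)$ gives
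\[
\max\bigl(\deg q(\hat v_a-\hat v_b),-2r_a,-2r_b\bigr)
=\max\bigl(\deg(v_a,v_b),|r_a-r_b|\bigr)-r_a-r_b=D_{ab}.
\]
The last step uses $d(v_a,v_b)\ge|r_a-r_b|$. The differences $\hat v_a-\hat v_b$ lie in the definite space $p^\perp$, and the inequality follows.
\end{proof}

By \cite[Theorem~2.4.4]{Chi}, applied to $2d$, the space $\PP$ maps isometrically to the vertex set of a simplicial tree $\T$ with edges of length $\frac12$. The tree is the convex hull of the image, and every isometry of $q$ acts on it. Call a vertex \emph{black} if its distance to the points of $\PP$ is an integer, and \emph{white} otherwise. Isometries of $q$ preserve the colours, and every edge has one end of each colour.

The vectors $p_I$ lie in $\PP$ and have pairwise distance $1$. So they are the ends of distinct edges issuing from one white vertex, which we denote by $o$.

\subsection{Fixed points and translation length}

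\begin{lm}\label{lm:fix}
Let $f\colon V_J\to U\subset M$ be an isometry of $\la\,,\ra$. Then $f(p_J)\in\PP$, and the corresponding black vertex $x_U$ is the only point of $\T$ fixed by $s_U$. If $w$ is a constant vector of $U$, then $\|w\|_p\le d(x_U,p)$ for all $p\in\PP$.
\end{lm}

\begin{proof}
Since $q(f(p_J))=q(p_J)\ne0$, a reflection takes $p_J$ to $\pm f(p_J)$. So $f(p_J)\in\PP$.

Write $p\in\PP$ as $f(v)+v_0$ with $v\in V_J\otimes F$ and $v_0\perp U$. Then
\[
2q(p)-(p,s_Up)=q(p-s_Up)=q\bigl((1+K_J)v\bigr).
\]
The matrix $1+K_J$ is invertible over $k$. By Lemma~\ref{lm:aniso}(1) the right-hand side has degree $2\deg v$. Hence $d(p,s_Up)=2\max(\deg v,0)$. Taking $p=f(p_J)$ shows that $s_U$ fixes $x_U$.

For general $p$ we have $(f(p_J),p)=(p_J,v)$, so
\[
d(p,s_Up)\le2d(x_U,p)\le2\max(\deg v,0)=d(p,s_Up).
\]
Thus equality holds throughout. Every edge at $x_U$ leads towards a point of $\PP$, so $s_U$ fixes no such edge. Finally, $\deg q(w)\le0$ and $\deg(w,p)\le\deg v\le d(x_U,p)$.
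\end{proof}

\begin{cor}\label{distinct}
For every decomposition, $x_{W_1}\ne x_{W_2}$.
\end{cor}

\begin{proof}
By \eqref{CS2} and Lemma~\ref{lm:fix}, $\deg(x,y)\le d(x_{W_1},x_{W_2})$ for constant vectors $x\in W_1$ and $y\in W_2$. Now apply Lemma~\ref{lm:nonconst}.
\end{proof}

\begin{lm}\label{lm:tau}
In the affine case, $o$ is the only point of $\T$ fixed by $\tau$.
\end{lm}

\begin{proof}
The shift permutes the $p_I$, so it fixes $o$. It suffices to show that for every $p=\sum\xi_i\varepsilon_i\in\PP$ there is an $l$ with $d(p,\tau^lp)\ge2d(o,p)$.

Let $\theta_i=\frac12$ for leading $i$ and $\theta_i=0$ otherwise, and put $\mu=\max_i(\deg\xi_i+\theta_i)$. Since $\deg(\varepsilon_i,\varepsilon_j)\le\theta_i+\theta_j$, we have $\mu\ge0$ and $d(p,p_J)\le\mu+\frac12$ for all $J$. For some $J$ the geodesic from $p$ to $p_J$ passes through $o$. Hence $d(o,p)\le\mu$.

Choose a residue class modulo $N$ in which the maximum $\mu$ is attained. Let $i$ and $j$ be the smallest and the largest index in this class attaining it. For large $l$ the variable $y_{i,j+lN}$ occurs in no coordinate of $p$. It enters $(p,\tau^lp)$ linearly, with coefficient
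\[
t^{2\theta_i}\sum_{h\in\Z}\xi_{i+hN}\,\xi_{j+hN}.
\]
The term $h=0$ has degree $2\mu$, and all other terms have smaller degree. So $\deg(p,\tau^lp)\ge2\mu$.
\end{proof}

\begin{lm}\label{lm:axis}
For every decomposition, $\gamma(W)$ translates a line in $\T$ by the distance $n$. In the finite case this line contains $o$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:cox} we may take $W=V$. Consider the path of $2n$ edges
\[
o,\quad p_1,\quad s_1o,\quad s_1p_2,\quad s_1s_2o,\quad\dots,\quad s_1\cdots s_no=\gamma(V)o,
\]
continued by its translates under $\gamma(V)$. It does not backtrack at a black vertex, by Lemma~\ref{lm:fix}. It does not backtrack at a white vertex, because $p_I\ne p_{I+1}$ and $p_n\ne\tau p_1$ as points of $\T$. So it is a geodesic line.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Transitivity}

Let $W$ be a decomposition. Let $\Sigma$ be a disc with $n$ holes in the finite case and $n+1$ holes in the affine case, with a base point $*$ on the outer boundary. A system of paths from $*$ to the holes, disjoint except at $*$ and numbered in the order in which they leave it, defines a \emph{geometric basis} of $\pi_1(\Sigma,*)$. In the affine case we require the last path to go to the last hole. The geometric bases form one orbit under the Hurwitz action of $\Br$ \cite{Ar}.

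Let $\pi_1(\Sigma,*)$ act on $\T$ by sending one geometric basis to $(s_1,\dots,s_n)$, or to $(s_1,\dots,s_n,s_*)$ in the affine case. Then every geometric basis is sent to the tuple of a decomposition in the orbit $\Br W$.

One boundary circle $C$ of $\Sigma$ acts by a conjugate of $\gamma(W)^{\pm1}$. It is the outer boundary in the finite case and the last hole in the affine case. Call the other boundary circles \emph{elliptic}. By Lemmas~\ref{lm:fix} and~\ref{lm:tau}, each of them acts with exactly one fixed point. This point is a black vertex for the holes $1,\dots,n$, and a white vertex for the outer boundary in the affine case.

Define an equivariant map $\phi$ from the universal cover $\widetilde\Sigma$ to $\T$ as follows. Send each lift of an elliptic circle to the fixed vertex of its stabiliser. Send each lift of $C$ homeomorphically onto the line translated by its stabiliser. In both cases we can arrange that the lifted base point goes to $o$, by Lemmas~\ref{lm:tau} and~\ref{lm:axis}. Since $\T$ is contractible, $\phi$ extends equivariantly to $\widetilde\Sigma$, and we can make it transverse to the midpoints of the edges.

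The preimage of the midpoints descends to a compact one-dimensional submanifold $\Gamma\subset\Sigma$. It misses the elliptic circles, and it meets $C$ in $2n$ points by Lemma~\ref{lm:axis}. So $\Gamma$ consists of $n$ arcs with ends on $C$ and some closed curves. Each component of the complement of the lift of $\Gamma$ is mapped into the open $\frac14$-neighbourhood of a vertex, and its stabiliser fixes that vertex. This colours the components of $\Sigma\setminus\Gamma$, and the colour changes across $\Gamma$.

\smallskip
\emph{Step 1. No component of $\Sigma\setminus\Gamma$ contains two elliptic circles.}
Two such circles would have the same colour, so both would be among the holes $1,\dots,n$. Join them by a simple arc in the component. There is a geometric basis whose first two paths run together to this arc and then along it to its two ends. The first two loops of this basis stabilise the same lifted component, so they fix the same vertex. The corresponding decomposition contradicts Corollary~\ref{distinct}.

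\smallskip
Cap off the elliptic circles by discs. This turns $\Sigma$ into a disc $\Delta$ bounded by $C$.

\smallskip
\emph{Step 2. No closed curve of $\Gamma$ encloses an elliptic circle in $\Delta$.}
Otherwise take an innermost such curve. The elliptic circles inside it lie in one component of $\Sigma\setminus\Gamma$, so by Step~1 there is only one of them. The curve is then freely homotopic in $\Sigma$ to this circle. But the curve acts on $\T$ fixing the midpoint of an edge, and an elliptic circle does not.

\smallskip
\emph{Step 3. There is $W'\in\Br W$ such that $x_{W'_1},\dots,x_{W'_n}$ are all adjacent to $o$.}
By Step~2 the closed curves bound discs in $\Sigma$. We disregard these discs and draw all paths around them. The $n$ arcs cut $\Delta$ into $n+1$ regions, each containing at most one elliptic circle. The $n$ regions containing the holes $1,\dots,n$ are black. Every arc has a white side, so the remaining region is white and borders all $n$ arcs. Hence each arc cuts off exactly one of the holes $1,\dots,n$.

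The base point lies in the white region, because $o$ is white. We can therefore choose a geometric basis whose first $n$ paths each cross $\Gamma$ exactly once. In the affine case we first draw the last path to $C$ inside the white region, and then draw the others on the appropriate side of it. The first $n$ loops fix vertices adjacent to $o$, as required.

\smallskip
\emph{Step 4. The decomposition $W'$ is standard, up to a shift of indices in the affine case.}
Choose a marking, and let $w\ne0$ be a constant vector of $W'_L$, $1\le L\le n$. By Step~3, $d(x_{W'_L},p_J)\le1$ for all $J$. Lemma~\ref{lm:fix} and Proposition~\ref{definite}(2) give $\deg w\le0$. By Lemma~\ref{lm:deg}, every $\partial^u_{I,J}$ kills the coordinates of $w$ in the basis $e_i$. It also kills $q(w)\in R_0$.

Let $w_I$ and $w_J$ be the first and the last nonzero block of $w$. If $I<J$, then no other pair $(I+ln,J+ln)$ lies in the support of $w$. Thus
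\[
0=\partial^u_{I,J}\,q(w)=(u_I^Tw_I)(u_J^Tw_J)\qquad\text{for all }u,
\]
which is impossible since $R$ is a domain. So every constant vector of $W'_L$ lies in a single $V_J$. The constant vectors form a vector space, so $W'_L\subset V_{J(L)}$ for some $J(L)$.

The map $L\mapsto J(L)$ is surjective, because the $W'_L$ span $M$. In the affine case it commutes with adding $n$. Hence it is bijective in both cases, and $W'_L=V_{J(L)}$. Since $\la V_I,V_J\ra\ne0$ for $I<J$, semiorthogonality forces this map to be increasing. So $W'=V$ in the finite case, and $W'=\rho^lV$ for some $l$ in the affine case. This proves transitivity.

\subsection{Freeness}

Specialise the diagonal blocks to identity matrices, and set all other entries to zero except those with two leading indices. The span of the leading $e_i$ is then invariant under $\tau$ and the $s_{V_I}$. They act on it as in the case of blocks of size one. The Hurwitz action commutes with group homomorphisms, so it suffices to prove that the stabiliser of $V$ is trivial when all $m_I=1$.

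In that case the $s_I=s_{V_I}$ are involutions. As in Lemma~\ref{lm:axis}, a word $s_{I_1}\cdots s_{I_l}$ with distinct consecutive indices moves $o$ by the distance $l$. So the $s_I$ generate a free product of groups of order two.

In the affine case $\tau$ has infinite order, fixes $o$, and conjugates $s_I$ to $s_{I+n}$. Hence $s_1,\dots,s_n,\tau$ generate $\Z_2*\dots*\Z_2*\Z$. We may take $s_*$ as the generator of the last factor, and then map this factor onto $\Z_2$.

In both cases, a braid fixing $V$ therefore fixes the standard tuple of generators of a free product of $r$ groups of order two, where $r=n$ or $r=n+1$. Birman and Hilden \cite{BH} proved that $B_r$ acts faithfully on this free product. So the braid is trivial, and Theorem~\ref{main} is proved.\qed

\section{Transformations inside a block}\label{s:inner}

It remains to list the changes of marking. They act only on one block row and one block column, like the ``inner'' transformations asked for in \cite[Section~3]{CM}, and those of different blocks commute. Put $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

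\begin{prop}\label{framing}
Let $m=m_I$. The matrices $h\in GL_m(R)$ with $h^T\A_{I,I}h=\A_{I,I}$ are
\[
\pm1\ \ (m=1),\qquad\pm(\epsilon^{-1}\A_{I,I})^j\ \ (m=2),\qquad\pm K_I^j\ \ (m\ge3),
\]
where $j\in\Z$. For $m=2$ one has $(\epsilon^{-1}\A_{I,I})^{-2}=-K_I$.
\end{prop}

\begin{proof}
The case $m=1$ is clear. For $z\in(\C^*)^r$, $r=[m/2]$, let $A(z)$ be the direct sum of the matrices $\left(\begin{smallmatrix}0&z_a\\-z_a^{-1}&0\end{smallmatrix}\right)$, with an extra entry $1$ if $m$ is odd. Then $K(z)=A(z)^{-1}A(z)^T$ is diagonal, with entries $-z_a^{2},-z_a^{-2}$ and possibly $1$. Isometries commute with $K(z)$. So for generic $z$ they are the matrices $\mathrm{diag}(t_1,t_1^{-1},\dots,t_r,t_r^{-1})$, with an extra sign if $m$ is odd. A dimension count now shows that $(c,z)\mapsto c^TA(z)c$ is a dominant map from $SL_m\times(\C^*)^r$ to $SL_m$.

Substitute $\A_{I,I}=c^TA(z)c$ and put $h'=chc^{-1}$. This is a diagonal matrix of the form just described. Each $t_a$ is an invertible regular function on a product of $(\C^*)^r$, special linear groups and an affine space. So it is a constant times a monomial in $z$, and $h'=h'(z)$ depends only on $z$. It follows that
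\begin{equation}\label{equiv}
h'(z')=w^{-1}h'(z)w\qquad\text{whenever }A(z')=w^TA(z)w,\ w\in SL_m .
\end{equation}

Taking $w=\epsilon$ in the $a$-th summand inverts $z_a$ and $t_a$ and leaves the others unchanged. Permuting the summands permutes the $z_a$ and the $t_a$. Hence $t_a=\pm z_a^l$, with the sign and the integer $l$ independent of $a$.

For $m=2$ we have $\epsilon^{-1}A(z)=\mathrm{diag}(z^{-1},z)$ and $\epsilon^{-1}c^T=c^{-1}\epsilon^{-1}$, which gives both claims. For $m\ge3$ put all $z_a=\sqrt{-1}$. Then $A(z)$ is symmetric, and by \eqref{equiv} the matrix $h'(z)$ commutes with its special orthogonal group. So $h'(z)$ is scalar at this point. This forces $l$ to be even and determines the extra sign, so $h'=\pm K^{l/2}$. Conversely, the same normal form shows that all the listed matrices are isometries.
\end{proof}

\begin{remark}\label{exotic}
Theorem~\ref{main} does not come from a description of the whole orthogonal group of $q$ over $R$. Take the finite case with $n=3$ and all $m_I=1$. We show that this group is larger than the group generated by $-1,s_1,s_2,s_3$, whose elements have real coefficients.

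Put $a=\A_{1,2}$ and $Jx=(x,e_1)e_2-(x,e_2)e_1$. Then $J$ is skew for $(\,,)$ and $J^3=(a^2-4)J$. So
\[
T=1+a^{-2}\bigl(4\sqrt{-1}\,J-2J^2\bigr)
\]
is an isometry of $q$, and its inverse is its complex conjugate. Let $\mathcal N$ be the normal subgroup of $\Z_2*\Z_2*\Z_2$ consisting of the words in the $s_I$ that are congruent to $1$ modulo $a^4$. Since $(s_1s_2)^2\equiv1$ modulo $a$, it contains the second derived subgroup of the normal closure of $(s_1s_2)^2$. That closure is a nonabelian free group, so $\mathcal N$ is nonabelian.

For $h\in\mathcal N$ the isometry $ThT^{-1}$ is polynomial. If all these isometries were real, $\mathcal N$ would commute with $T^2$ and preserve the line $\ell=\{e_1,e_2\}^\perp$. By normality it would preserve the independent lines $\ell$, $s_3\ell$, $s_1s_3\ell$, and so be abelian. Hence some vector $v=ThT^{-1}e_i$ has $q(v)=1$ and a non-real coefficient. By Theorem~\ref{main} it belongs to no semiorthonormal basis of $M$.
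\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48} (1947), 101--126.

\bibitem{BH} J.~S.~Birman and H.~M.~Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. \textbf{97} (1973), 424--439.

\bibitem{Bo} A.~I.~Bondal, \emph{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. \textbf{68} (2004), 659--708.

\bibitem{BP} A.~I.~Bondal and A.~E.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem{Br} A.~Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 679--681.

\bibitem{CHS} W.~Chang, F.~Haiden and S.~Schroll, \emph{Braid group actions on branched coverings and full exceptional sequences}, arXiv:2301.04398.

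\bibitem{CM} L.~Chekhov and M.~Mazzocco, \emph{Poisson algebras of block-upper-triangular bilinear forms and braid group action}, arXiv:1012.5251.

\bibitem{Chi} I.~Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{Cho} W.-L.~Chow, \emph{On the algebraical braid group}, Ann. of Math. \textbf{49} (1948), 654--658.

\bibitem{CV} G.~Cotti and A.~Varchenko, \emph{The $*$-Markov equation for Laurent polynomials}, arXiv:2006.11753.

\bibitem{CS} M.~Culler and P.~B.~Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{Du} B.~Dubrovin, \emph{Geometry of $2$D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

\bibitem{El} R.~Eliseev, \emph{Nontransitivity of braid group actions on exceptional bases in $K_0(\mathbb P^n)$ for $n=4,6$}, arXiv:2609.31413.

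\bibitem{Ho} R.~D.~Horowitz, \emph{Induced automorphisms on Fricke characters of free groups}, Trans. Amer. Math. Soc. \textbf{208} (1975), 41--50.

\bibitem{IS} K.~Igusa and R.~Schiffler, \emph{Exceptional sequences and clusters}, J. Algebra \textbf{323} (2010), 2183--2202.

\bibitem{KP} R.~P.~Kent and D.~Peifer, \emph{A geometric and algebraic description of annular braid groups}, Internat. J. Algebra Comput. \textbf{12} (2002), 85--97.

\bibitem{MS} J.~March\'e and C.-L.~Simon, \emph{Automorphisms of character varieties}, arXiv:1909.12539.

\bibitem{MR} A.~I.~Molev and E.~Ragoucy, \emph{Symmetries and invariants of twisted quantum algebras and associated Poisson algebras}, Rev. Math. Phys. \textbf{20} (2008), 173--198.

\bibitem{No} D.~Yu.~Nogin, \emph{Helices on some Fano threefolds: constructivity of semiorthogonal bases of $K_0$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 129--172.

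\bibitem{Ru} A.~N.~Rudakov, \emph{The Markov numbers and exceptional bundles on $\mathbb P^2$}, Math. USSR-Izv. \textbf{32} (1989), 99--112.

\end{thebibliography}

\end{document}
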